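\documentclass[conference,a4paper]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\poly}{\mathsf{p}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}

\sloppy

\title{On the Nonlinear Shannon Limit\\ of Dispersion-Free Fiber Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an optical link with three or more dispersion-free spans, each
preceded by a noisy amplifier, and a noisy receiver that filters and
samples at a fixed rate. It is shown that the capacity remains bounded as
the launch power tends to infinity, even if all input waveforms are
permitted. This channel thus has a nonlinear Shannon limit, although the
capacity of its per-sample model is unbounded. For almost all ratios of the
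span nonlinearities, the limit is $(2+o(1))\log(1/\gamma)$ nats per sample
as $\gamma\to0$, where $\gamma$ measures the Kerr phase caused by the noise
of one amplifier. Moreover, a multi-sample receiver escapes the limit and
attains a pre-log of 1/2 if its sampling rate grows as a sufficiently large
power of the launch power.
\end{abstract}

\section{Introduction}
The Kerr nonlinearity is often said to put a ceiling on the data rates of
optical fiber. In \cite{Mitra2001}, Mitra and Stark derived a capacity
lower bound that peaks at a finite launch power, and the rates computed in
\cite{Essiambre2010} for realistic links behave in the same way. The peak
has become known as the \emph{nonlinear Shannon limit}. However, these are
lower bounds, and whether the capacity itself is bounded is a long-standing
question, see \cite{Agrell2015}, \cite{Secondini2017}. The upper bound
$\log(1+\mathsf{SNR})$ of \cite{Kramer2015}, where $\mathsf{SNR}$ is the
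signal-to-noise ratio, does not decide it.

The best understood fiber has no dispersion. Turitsyn et al.\
\cite{Turitsyn2003} and Yousefi and Kschischang \cite{Yousefi2011} studied
its \emph{per-sample} model, which for $N$ amplified spans takes the form
\begin{align}
V_i=(V_{i-1}+W_i)\,e^{j\gamma_i|V_{i-1}+W_i|^2},\quad i=1,\ldots,N
\label{eq:per-sample}
\end{align}
where $V_0$ is the input, $V_N$ is the output and $W_i$ is amplifier noise.
They treated distributed amplification and showed that the capacity grows
logarithmically with the launch power $P$. The Kerr effect spares the
amplitude, which provides a pre-log of 1/2. Kramer observed in
\cite{Kramer2018} that such a model grants the receiver unlimited
bandwidth. For a waveform model with idealized distributed noise and a
noisy receiver of fixed bandwidth, he used the output autocorrelation to
show that the received power grows at most as $\sqrt P$. The pre-log is
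then at most 1/2. This is the closest earlier result, and it still permits
unbounded growth.

In this paper, we settle the question for the dispersion-free
\emph{waveform} channel with lumped amplifiers. In this channel
(\ref{eq:per-sample}) holds at every time instant, the amplifier noise has
a finite bandwidth, and the receiver observes
\begin{align}
R(t)=V_N(t)+Z(t)
\label{eq:received}
\end{align}
where $Z(t)$ is white Gaussian noise.

Our starting point is an idea of Ghozlan and Kramer \cite{Ghozlan2013}. For
Wiener phase noise, they kept the filter that precedes the sampler in the
discrete-time model, where it turns fast phase fluctuations into fading.
They then overcame the fading by measuring energy with a multi-sample
receiver whose rate grows with the SNR. (Oversampling was later applied to
Rayleigh fading in \cite{Dorpinghaus2014}.) We use both halves of this
idea. What differs in a fiber is that the fluctuations speed up with the
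power, and speed up again in every span.

We show that after three spans the fading cancels \emph{any} increase in
launch power. At a fixed sampling rate the capacity is therefore bounded,
see (\ref{eq:ceiling}). We know of no earlier proof of such a limit that
starts from a propagation equation with fixed parameters. Furthermore, we
show that the bound is tight to first order in the weakly nonlinear regime
for almost all links, see (\ref{eq:first-order}). Finally, a multi-sample
receiver recovers the pre-log of 1/2 if its rate grows as $P^{(N+1)/2}$,
see (\ref{eq:multi-sample}).

Secs.~\ref{sec:ct} and \ref{sec:dt} set up the waveform channel and its
sampled version. The limit is established in Sec.~\ref{sec:upper}, and
achievable rates are derived in Sec.~\ref{sec:lower}.
Sec.~\ref{sec:discuss} discusses the scope of the results and
Sec.~\ref{sec:conc} summarizes them.

\section{Continuous-Time Model}
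\label{sec:ct}
We write $j=\sqrt{-1}$, $^*$ for conjugation, $^H$ for conjugate
transposition, $\Re[\cdot]$ for the real part, and
$\sinc(y)=\sin(\pi y)/(\pi y)$. Logarithms are natural. The expectation of
$T$ times the indicator of an event $\mathcal E$ is $\E[T;\mathcal E]$.

The transmitter launches a measurable waveform $X(t)$, and the field
evolves as $V_0(t)=X(t)$ and
\begin{align}
V_i(t)&=S_i\big(V_{i-1}(t)+W_i(t)\big),\quad i=1,\ldots,N
\label{eq:span}\\
S_i(u)&=u\,\exp(j\gamma_i|u|^2),\quad \gamma_i>0.
\end{align}
The map $S_i$ is the exact solution of the nonlinear Schr\"odinger equation
over a dispersion-free span whose loss is made up by amplifier gain, cf.\
\cite{Gordon1990}. The amplifier noises $W_i(t)$ are zero-mean
circularly-symmetric Gaussian processes of bandwidth $B>0$, with
\begin{align}
\E[W_i(t)W_i^*(t')]=\sinc(B(t-t')).
\end{align}
Powers are thus measured in units of the noise power of one amplifier, and
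$\gamma_i$ is the phase rotation that this power causes in span $i$.

The noise $Z(t)$ in (\ref{eq:received}) is circularly symmetric with power
spectral density $N_0>0$. The processes $X,W_1,\ldots,W_N,Z$ are
independent. Over a transmission interval $[0,n]$ we require
\begin{align}
\frac1n\int_0^n\E\big[|X(t)|^2\big]\,dt\le P.
\label{eq:power}
\end{align}
No constraint is placed on the bandwidth of $X(t)$.

\section{Discrete-Time Model}
\label{sec:dt}
We call a time interval of unit length a symbol interval. As in
\cite{Ghozlan2013}, the receiver divides it into $L$ parts of length
$\Delta=1/L$ and integrates over each. With
$\mathcal I_k=[(k-1)\Delta,k\Delta)$, the samples are
\begin{align}
Y_k=\bar V_k+Z_k,\qquad
\bar V_k=\frac1{\sqrt\Delta}\int_{\mathcal I_k}V_N(t)\,dt
\label{eq:samples}
\end{align}
where the $Z_k$ are independent and identically distributed (i.i.d.)
circularly-symmetric Gaussian variables of variance $N_0$. The capacity per
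symbol interval is
\begin{align}
C(P,L)=\limsup_{n\to\infty}\frac1n\sup I(X;Y_1,\ldots,Y_{nL})
\end{align}
where the supremum is over inputs that satisfy (\ref{eq:power}). By Fano's
inequality, no code has a higher reliable rate. Since $C(P,L)$ is
non-decreasing in $P$, the limit
\begin{align}
C_\infty(L)=\lim_{P\to\infty}C(P,L)
\end{align}
exists in $[0,\infty]$. The question is whether it is finite.

The maximum-entropy property of Gaussian variables gives
\begin{align}
I(X;Y_1,\ldots,Y_{nL})\le\sum_{k=1}^{nL}
\log\left(1+\frac{\E[|\bar V_k|^2]}{N_0}\right)
\label{eq:max-ent}
\end{align}
and the effect of the filter is contained in
\begin{align}
\E[|\bar V_k|^2]=\frac1\Delta\int_{\mathcal I_k}\int_{\mathcal I_k}
\E[V_N(t)V_N^*(t')]\,dt'\,dt.
\label{eq:sample-energy}
\end{align}
This reduction to the autocorrelation follows \cite{Kramer2018}.

\section{Upper Bound}
\label{sec:upper}
Suppose that $N\ge3$ and define
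\begin{align}
\gamma_0=\min\{1,\gamma_{N-2},\gamma_{N-1},\gamma_N\},\quad
\mu=\frac{(1+\gamma_N)^2}{\gamma_0^2}.
\label{eq:mu}
\end{align}
In this section $c$ denotes an absolute constant whose value may change
from line to line.

Fix two times $t\ne t'$. We drop the time argument and mark quantities at
time $t'$ by a prime. Let $\rho=\sinc(B(t-t'))$ and
$\eta=\sqrt{1-\rho^2}>0$. We may write
\begin{align}
W_i=\xi_{i1},\qquad W_i'=\rho\,\xi_{i1}+\eta\,\xi_{i2}
\end{align}
where the $\bxi_i=(\xi_{i1},\xi_{i2})^T$ are independent standard complex
Gaussian vectors. Both $|W_i|$ and $|W_i'|$ are at most $\|\bxi_i\|$.

The separation of two field values $a$ and $a'$ is measured by
\begin{align}
q(a,a')&=|a|^2+|a'|^2-2\rho\,\Re[a^*a']\nonumber\\
&=|a'-\rho a|^2+\eta^2|a|^2\nonumber\\
&=|a-\rho a'|^2+\eta^2|a'|^2.
\label{eq:q}
\end{align}
If $\psi$ is the phase difference of $a'$ and $a$, then minimizing over
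$|a'|$ gives $q\ge|a|^2(1-\rho^2\cos^2\psi)$. Hence
\begin{align}
q(a,a')&\ge|a|^2\max\{\eta^2,\sin^2\psi\}.
\label{eq:q-angle}
\end{align}
The first line of (\ref{eq:q}) also gives
\begin{align}
q(a,a')&\ge(|a|-|a'|)^2.
\label{eq:q-radial}
\end{align}

We need two properties of a single span with fixed inputs $a$ and $a'$ (see
Appendix). The first is that the output is correlated only if the
separation is small:
\begin{align}
&\big|\E[S_N(a+W_N)\,S_N(a'+W_N')^*]\big|\nonumber\\
&\qquad\le5\mu+2|a|^2\exp\big(-\gamma_0^2\,q(a,a')/4\big).
\label{eq:last-span}
\end{align}
The second is that a span spreads out the phase difference
$\Psi_i=\arg S_i(a'+W_i')-\arg S_i(a+W_i)$. Let $i\ge N-2$ and suppose that
\begin{align}
\gamma_i|a||a'|\ge24,\qquad r\le\tfrac12\min\{|a|,|a'|\}.
\label{eq:conditions}
\end{align}
Then every measurable $f\ge0$ of period $\pi$ satisfies
\begin{align}
\E\big[f(\Psi_i);\|\bxi_i\|\le r\big]
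\le3\left(1+\frac1{\gamma_0\sqrt{q(a,a')}}\right)\int_0^\pi f.
\label{eq:spread}
\end{align}

We condition on $X$ and on the noise of the first $N-3$ amplifiers, and we
renumber the last three spans as $1,2,3$. Let $x$ and $x'$ be the fields
that enter them, and set
\begin{align}
A=|x|,\qquad\kappa=\gamma_0A.
\end{align}
Averaging over the last amplifier with (\ref{eq:last-span}) yields
\begin{align}
\big|\E[V_3V_3'^*]\big|&\le5\mu+2\,\E[T]
\label{eq:reduce}\\
T&=|V_2|^2\exp\big(-\gamma_0^2\,q(V_2,V_2')/4\big).
\end{align}
If $\kappa<10$, then $\E[T]\le\E[|V_2|^2]=A^2+2\le c\mu$. We thus assume
that $\kappa\ge10$, which implies $\gamma_iA^2\ge100$ for $i=1,2$.

Since $S_i$ preserves the modulus, span $i$ changes the modulus of either
field by at most $\|\bxi_i\|$. Let $\mathcal E$ be the event that
$\|\bxi_1\|\le A/10$ and $\|\bxi_2\|\le A/10$. Outside $\mathcal E$ we have
$|V_2|\le11(\|\bxi_1\|+\|\bxi_2\|)$, so that
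\begin{align}
\E[T;\mathcal E^c]\le c.
\label{eq:bad}
\end{align}
On $\mathcal E$ we have $0.8A\le|V_2|\le1.2A$. If $|x'|<A/2$, then also
$|V_2'|\le0.7A$, and (\ref{eq:q-radial}) gives
\begin{align}
\E[T;\mathcal E]\le1.44A^2e^{-\kappa^2/400}\le c\mu.
\label{eq:unequal}
\end{align}

The case $|x'|\ge A/2$ remains. Here (\ref{eq:q-angle}) shows that on
$\mathcal E$
\begin{align}
\gamma_0^2\,q(V_2,V_2')/4\ge\kappa^2(\eta^2+\sin^2\Psi_2)/16
\end{align}
and therefore
\begin{align}
\E[T;\mathcal E]&\le1.44A^2e^{-\kappa^2\eta^2/16}\,p
\label{eq:T-p}\\
p&=\E\big[\exp(-\kappa^2\sin^2\Psi_2/16);\mathcal E\big].
\end{align}
We apply (\ref{eq:spread}) to spans 2 and 1 with $r=A/10$. The conditions
(\ref{eq:conditions}) hold for span 1 because $|x'|\ge A/2$. They hold for
span 2 whenever $\|\bxi_1\|\le r$, because then $|V_1|\ge0.9A$ and
$|V_1'|\ge0.4A$. We obtain
\begin{align}
p&\stackrel{(a)}{\le}\frac{36}\kappa+
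\E\left[\min\left\{1,\frac{40}{\kappa^2|\sin\Psi_1|}\right\};
\|\bxi_1\|\le r\right]\nonumber\\
&\stackrel{(b)}{\le}\frac c\kappa+\frac c{\kappa^{3/2}}\,
\E\left[|\sin\Psi_1|^{-3/4};\|\bxi_1\|\le r\right]\nonumber\\
&\stackrel{(c)}{\le}\frac c\kappa+\frac c{\kappa^{3/2}}\cdot
\frac1{\kappa\eta}.
\label{eq:p1}
\end{align}
Step $(a)$ conditions on $\bxi_1$. It uses (\ref{eq:spread}) for span 2,
the bounds $\int_0^\pi e^{-\kappa^2\sin^2\theta/16}d\theta\le12/\kappa$ and
$\gamma_0\sqrt{q(V_1,V_1')}\ge0.9\kappa|\sin\Psi_1|$, and the fact that the
conditional expectation is at most one. Step $(b)$ uses
$\min\{1,y\}\le y^{3/4}$. Step $(c)$ is (\ref{eq:spread}) for span 1, with
the integrable function $|\sin\theta|^{-3/4}$ and with
$\gamma_0\sqrt{q(x,x')}\ge\kappa\eta$.

Since $p\le1$ and $\min\{1,y\}\le y^{2/3}$, (\ref{eq:p1}) implies
\begin{align}
p\le\frac c\kappa\left(1+(\kappa\eta)^{-2/3}\right).
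\label{eq:p2}
\end{align}
Collecting (\ref{eq:reduce})--(\ref{eq:p2}) and using $A^2\le\mu\kappa^2$,
we find that for \emph{all} $x$ and $x'$
\begin{align}
\big|\E[V_3V_3'^*]\big|\le c\mu\,\big(1+\kappa\,\varphi(\kappa\eta)\big)
\label{eq:autocorr}
\end{align}
where $\varphi(y)=(1+y^{-2/3})\,e^{-y^2/16}$, and where the second term is
omitted if $\kappa<10$.

The right-hand side of (\ref{eq:autocorr}) does not involve $x'$, so we can
integrate over $t'$ with $\kappa$ fixed. We have $0\le\sinc(y)\le1-y^2$ for
$|y|\le1$ and $|\sinc(y)|\le1/\pi$ otherwise. Hence
$\eta\ge\min\{B|t-t'|,1/2\}$. As $\varphi$ is decreasing,
\begin{align}
\kappa\,\varphi(\kappa\eta)\le\kappa\,\varphi(\kappa B|t-t'|)
+\kappa\,\varphi(\kappa/2).
\end{align}
The last term is bounded in $\kappa$. The first term has the integral
$(2/B)\int_0^\infty\varphi<\infty$ over $t'$, \emph{whatever the value of
$\kappa$}. Removing the conditioning, we obtain for every input, every $t$
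and every measurable weight $w\ge0$
\begin{align}
&\int\big|\E[V_N(t)V_N^*(t')]\big|\,w(t-t')\,dt'\nonumber\\
&\qquad\le c\mu\left(\int w+\frac{\sup w}B\right).
\label{eq:weighted}
\end{align}

Choosing $w$ as the indicator of $[-\Delta,\Delta]$, we see from
(\ref{eq:sample-energy}) that $\E[|\bar V_k|^2]\le c\mu(\Delta+1/B)$.
Inserting this in (\ref{eq:max-ent}) gives
\begin{align}
C_\infty(L)\le L\log\left(1+\frac{c\mu}{N_0}
\left(\frac1L+\frac1B\right)\right).
\label{eq:ceiling}
\end{align}
This proves that every link with $N\ge3$ spans has a finite nonlinear
Shannon limit at every fixed sampling rate.

The same bound holds if $V_N(t)$, $0\le t\le n$, is received through an
ideal filter of bandwidth $L$ and arbitrary center frequency, and $nL$
Nyquist samples are taken. Indeed, the Fourier transform of
$w(\tau)=Le^{-\pi L^2\tau^2}$ is positive and is at least $e^{-\pi/4}$ on
$[-L/2,L/2]$. By Parseval's identity and (\ref{eq:weighted}), the mean
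energy in the band is at most $c\mu n(1+L/B)$. Now apply Jensen's
inequality to (\ref{eq:max-ent}).

\section{Lower Bounds}
\label{sec:lower}
Both bounds use i.i.d.\ data symbols $D_k$ and an estimate $\hat D_k$
formed from the samples that belong to $D_k$. The chain rule shows that the
mutual information is at least $\sum_kI(D_k;\hat D_k)$. A Gaussian
auxiliary channel from $\hat D$ to $D$ gives
\begin{align}
I(D;\hat D)\ge h(D)-\frac\nu2\log\left(\frac{2\pi e}\nu\,
\E\big[|D-\hat D|^2\big]\right)
\label{eq:aux}
\end{align}
where $\nu=1$ for real and $\nu=2$ for complex symbols. We write
$\poly(\cdot)$ for a polynomial with non-negative coefficients that may
change from line to line.

\subsection{Fixed Sampling Rate}
Let $\gamma_i=\gamma g_i$, where the $g_i>0$ are fixed and $0<\gamma\le1$.
Define $\tau_i=g_i+\cdots+g_N$ and $\tau_{N+1}=0$. Let $m\ge3$ be an
integer such that
\begin{align}
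\sum_{i=1}^Nk_i\tau_i\ne0\ \text{ for all }\mathbf k\in\mathbb Z^N
\text{ with }0<\sum_{i=1}^N|k_i|<m.
\label{eq:nonres}
\end{align}
The value $m=3$ always qualifies, because the $\tau_i$ are positive and
distinct. Every $m$ qualifies if $\tau_1,\ldots,\tau_N$ are linearly
independent over the rationals, which is the case for almost all
$(g_1,\ldots,g_N)$. In this subsection $c$ and $\poly$ may depend on all
parameters except $\gamma$. We set
\begin{align}
A=\gamma^{-m/(m+1)},\quad\epsilon=\gamma A,\quad\Omega=\gamma A^2
\end{align}
so that $\epsilon\le1$, $A\epsilon^m=1$ and $\Omega^2\ge A$.

The transmitter will make the integrator average over many field values,
chosen so that the nonlinear noise cancels up to order $m$. (The device is
that of a kernel with vanishing moments.) Let $f_0$ be a smooth radial
probability density on $\mathbb C$ that is positive exactly on the annulus
$1/2<|\zeta|<1$. The powers of $|\zeta|^2$ are linearly independent, so
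there is a smooth real radial function $f_1$, compactly supported in the
annulus, for which $\int|\zeta|^{2k+2}f_1$ equals $2$ for $k=0$ and $0$ for
$1\le k<m$. For some $r_0>0$ and all complex $D$ with $|D|\le r_0$,
\begin{align}
f_D(\zeta)=f_0(\zeta)+\Re[D^*\zeta]\,f_1(\zeta)
\end{align}
is a probability density, and
\begin{align}
\int\zeta|\zeta|^{2k}f_D(\zeta)\,d\zeta=
\begin{cases}D,&k=0\\0,&1\le k<m.\end{cases}
\label{eq:moments}
\end{align}

We send one symbol $D$, uniform on $|D|\le r_0$, per sample interval. The
interval is cut into $J=\lceil A^2\rceil$ equal chips. For each chip the
transmitter independently draws $\zeta$ from $f_D$ and sends
\begin{align}
X(t)=A\zeta\exp(-j\Omega\tau_1|\zeta|^2).
\end{align}
The power is at most $A^2$. Induction on (\ref{eq:span}) shows that
\begin{align}
V_i&=(A\zeta+b_i)\exp\big(j\Phi_i-j\Omega\tau_{i+1}|\zeta|^2\big)\\
b_i&=b_{i-1}+W_i\exp\big(j\Omega\tau_i|\zeta|^2-j\Phi_{i-1}\big)\\
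\Phi_i&=\Phi_{i-1}+g_i\big(2\epsilon\,\Re[\zeta^*b_i]+\gamma|b_i|^2\big)
\end{align}
with $b_0=\Phi_0=0$. Note that $|b_i|\le M$, where $M=\sum_i|W_i|$.

Let $\omega_i=\epsilon\,\zeta^*W_i\exp(j\Omega\tau_i|\zeta|^2)$ and define
$F(\bom)=e^{j\Theta_N}$ through $\beta_0=\Theta_0=0$ and
\begin{align}
\beta_i=\beta_{i-1}+\omega_ie^{-j\Theta_{i-1}},\quad
\Theta_i=\Theta_{i-1}+2g_i\Re[\beta_i].
\label{eq:reduced}
\end{align}
The pair $(\epsilon\zeta^*b_i,\Phi_i)$ obeys (\ref{eq:reduced}) apart from
terms of size at most $\gamma g_iM^2$, and each step of (\ref{eq:reduced})
has a Lipschitz constant of at most $c(1+M)$. Thus
$|\Phi_N-\Theta_N|\le\gamma\,\poly(M)$. Since $\gamma A\le1$, we have
\begin{align}
|V_N-A\zeta F(\bom)|\le\poly(M).
\label{eq:approx}
\end{align}

The function $F$ is smooth, does not depend on $\gamma$, and has
$F(\mathbf 0)=1$. Each of its derivatives is bounded by a polynomial in
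$\|\bom\|$, because all exponents in (\ref{eq:reduced}) are imaginary. We
have $\|\bom\|\le\epsilon M$, so Taylor's theorem gives, in multi-index
notation,
\begin{align}
\Big|F(\bom)-\sum_{|\mathbf k|+|\mathbf l|<m}
F_{\mathbf k\mathbf l}\,\bom^{\mathbf k}(\bom^*)^{\mathbf l}\Big|
\le\epsilon^m\poly(M).
\label{eq:taylor}
\end{align}
The remainder contributes at most $A\epsilon^m\poly(M)=\poly(M)$ to $V_N$.

Now fix the amplifier noise and average over $\zeta$. The term
$(\mathbf k,\mathbf l)$ contributes
$AF_{\mathbf k\mathbf l}\,\epsilon^{|\mathbf k|+|\mathbf l|}
\mathbf W^{\mathbf k}(\mathbf W^*)^{\mathbf l}$ times
\begin{align}
\int\zeta^{1+|\mathbf l|}(\zeta^*)^{|\mathbf k|}\,
e^{j\Omega|\zeta|^2\sum_i(k_i-l_i)\tau_i}f_D(\zeta)\,d\zeta.
\label{eq:osc}
\end{align}
If $\mathbf k\ne\mathbf l$, then the sum in the exponent is non-zero by
(\ref{eq:nonres}). Two integrations by parts in the variable $|\zeta|^2$
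bound (\ref{eq:osc}) by $c/\Omega^2\le c/A$. If $\mathbf k=\mathbf l$, then
(\ref{eq:moments}) shows that (\ref{eq:osc}) is $D$ for
$\mathbf k=\mathbf 0$ and zero otherwise. It follows that
\begin{align}
\big|\E[V_N(t)\,|\,D,W_1,\ldots,W_N]-AD\big|\le\poly(M(t)).
\label{eq:bias}
\end{align}

Given $D$ and the amplifier noise, the chips are independent, and
$|V_N|\le A+M$. The mean conditional variance of $\bar V_k/\sqrt\Delta$ is
therefore at most $\E[(A+M)^2]/J\le c$. All moments of $M$ are finite, so
$\hat D=Y_k/(A\sqrt\Delta)$ satisfies $\E[|D-\hat D|^2]\le c/A^2$. By
(\ref{eq:aux}),
\begin{align}
\frac{C_\infty(L)}L\ge\frac{2m}{m+1}\log\frac1\gamma-c.
\label{eq:fixed-rate}
\end{align}
On the other hand, $\mu\le c/\gamma^2$, so for $N\ge3$ the bound
(\ref{eq:ceiling}) gives $C_\infty(L)/L\le2\log(1/\gamma)+c$. We let
$\gamma\to0$ and then $m\to\infty$. For $N\ge3$ and almost all
$(g_1,\ldots,g_N)$, the result is
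\begin{align}
\lim_{\gamma\to0}\frac{C_\infty(L)}{L\log(1/\gamma)}=2.
\label{eq:first-order}
\end{align}
For all other links with $N\ge3$, including those with identical spans, the
lower and upper limits of this ratio lie between $3/2$ and $2$.

\subsection{Growing Sampling Rate}
We now fix the link and let $L$ grow. Suppose that $P\ge3$ and
\begin{align}
L\ge P^{(N+1)/2}.
\label{eq:L}
\end{align}
In this subsection $c$ and $\poly$ do not depend on $P$ or $L$. Following
\cite{Ghozlan2013}, we use rectangular pulses and amplitude modulation. The
input equals $D$ throughout a symbol interval, and $D$ is uniform on
$[0,A]$ with $A=\sqrt P$. By stationarity it suffices to study the interval
$[0,1)$. Let $\bV=(\bar V_1,\ldots,\bar V_L)$ and $\bY=(Y_1,\ldots,Y_L)$.

We first show that $\|\bV\|$ is close to $D$. A dot denotes a time
derivative. Let $M=\sum_i(|W_i|+|\dot W_i|)$ and let $G_i$ be the modulus
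of the derivative of $|V_i|^2$. We have $|V_i|\le A+M$ and
$G_0=\dot V_0=0$. Differentiating (\ref{eq:span}) and its squared modulus
gives
\begin{align}
G_i&\le G_{i-1}+2M|\dot V_{i-1}|+2M(A+M)\\
|\dot V_i|&\le|\dot V_{i-1}|+M+\gamma_i(A+M)\,G_i.
\end{align}
By induction, $G_i\le A^i\poly(M)$ and $|\dot V_i|\le A^{i+1}\poly(M)$.

Let $\|\cdot\|_2$ be the norm of $L^2[0,1]$. Replacing $V_N$ by its average
on each $\mathcal I_k$ produces a waveform of norm $\|\bV\|$, at a distance
of at most $\Delta\|\dot V_N\|_2$ from $V_N$. Moreover, $|V_N(t)|$ differs
from $D$ by at most $M(t)$. Hence (\ref{eq:L}) yields
\begin{align}
\E\big[(\|\bV\|-D)^2\big]
&\le2\,\E\big[\Delta^2\|\dot V_N\|_2^2+\|M\|_2^2\big]\le c.
\label{eq:norm}
\end{align}

The statistic $\|\bY\|^2$ of \cite{Ghozlan2013} contains a noise term of
variance $LN_0^2$, which is too large under (\ref{eq:L}). We therefore
denoise first and use
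\begin{align}
\hat D=\|\hat\bV\|,\qquad\hat\bV=\E[\bV|\bY].
\end{align}
The denoising succeeds because $\bV$ has a short description.

To construct one, let $\delta=P^{-N}$ and $d=\lceil N\log P\rceil$. Let $Q$
consist of $D$ and the real and imaginary parts of the derivatives
$W_i^{(l)}(0)$, $0\le l<d$, $1\le i\le N$, all rounded to multiples of
$\delta$. We have $\E[|W_i^{(l)}(t)|^2]\le(\pi B)^{2l}$. Each of the
$2Nd+1$ rounded variables thus has entropy at most $c\log P$, and
\begin{align}
H(Q)\le c\,(\log P)^2.
\label{eq:HQ}
\end{align}

Let $\tilde W_i$ be the Taylor polynomial formed from the rounded
derivatives. By the integral form of the remainder, for $0\le t\le1$ and
each fixed $s\ge1$,
\begin{align}
\E\big[|W_i(t)-\tilde W_i(t)|^s\big]^{1/s}
\le c_s\left(\delta+\frac{(\pi B)^d}{d!}\right)\le c_s'P^{-N}
\label{eq:remainder}
\end{align}
where we used $(\pi B)^d/d!\le e^{e\pi B-d}$. Let $\tilde V_N$ and
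$\tilde\bV$ result from the rounded $D$ and the noises $\tilde W_i$. They
are functions of $Q$. All fields in both links lie in the disk of radius
$r=A+1+\sum_i(|W_i|+|\tilde W_i|)$, where $S_i$ has a Lipschitz constant of
at most $1+2\gamma_ir^2$. Therefore
\begin{align}
|V_N-\tilde V_N|\le\prod_{i=1}^N(1+2\gamma_ir^2)
\Big(\delta+\sum_{i=1}^N|W_i-\tilde W_i|\Big).
\end{align}
The product has a fourth moment of at most $cP^{4N}$. The Cauchy--Schwarz
inequality and (\ref{eq:remainder}) give
\begin{align}
\E\big[\|\bV-\tilde\bV\|^2\big]\le\E\big[\|V_N-\tilde V_N\|_2^2\big]\le c.
\label{eq:quant}
\end{align}

We now use the identity $I(\bV;\bY)=\int_0^{1/N_0}\mathsf{mmse}(s)\,ds$ of
\cite{Guo2005}. It holds whenever $\E[\|\bV\|^2]$ is finite, and
$\mathsf{mmse}(s)$ is the minimum mean-square error in estimating $\bV$
from $\sqrt s\,\bV$ plus standard complex Gaussian noise. We obtain
\begin{align}
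\E\big[\|\bV-\hat\bV\|^2\big]
&\stackrel{(a)}{\le}N_0\,I(\bV;\bY)\nonumber\\
&\stackrel{(b)}{\le}N_0\,H(Q)+N_0\,I(\bV;\bY|Q)\nonumber\\
&\stackrel{(c)}{\le}N_0\,H(Q)+\E\big[\|\bV-\tilde\bV\|^2\big]
\label{eq:mmse}
\end{align}
where $(a)$ holds because $\mathsf{mmse}(s)$ is non-increasing, $(b)$ is
the chain rule, and $(c)$ follows from the maximum-entropy bound for
$\bY-\tilde\bV$ and $\log(1+y)\le y$.

Together, (\ref{eq:norm}), (\ref{eq:HQ}), (\ref{eq:quant}) and
(\ref{eq:mmse}) give $\E[(D-\hat D)^2]\le c(\log P)^2$. With
$h(D)=\frac12\log P$, (\ref{eq:aux}) becomes
\begin{align}
I(D;\bY)\ge\frac12\log P-\log\log P-c.
\label{eq:multi-sample}
\end{align}
The multi-sample receiver thus attains a pre-log of 1/2 per symbol. If only
$L=\lceil P^\alpha\rceil$ samples are available, with $\alpha>0$, then
lowering the power until (\ref{eq:L}) holds gives a pre-log of at least
$\min\{1/2,\alpha/(N+1)\}$.

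\section{Discussion}
\label{sec:discuss}
The following picture lies behind Sec.~\ref{sec:upper}. A span turns a
small amplitude difference between two time instants into a phase
difference that is larger by a factor of order $\gamma_iA$. The next
amplifier adds almost the same noise at both instants. But the two fields
now point in different directions, so this noise creates a new and larger
amplitude difference. The mechanism is known in dynamical systems as
shear-induced chaos \cite{Lin2008}. For a single span,
(\ref{eq:last-span}) alone gives a received power of order at most
$\sqrt P$, which is the law found in \cite{Kramer2018}. It is the
repetition over three spans that removes the dependence on $P$.

We remark that (\ref{eq:ceiling}) uses only the last three spans, and that
their input was arbitrary. The earlier part of the link may therefore be
dispersive or shared with other users, provided that the field it delivers
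has finite mean energy and is independent of the last three amplifier
noises and of the receiver noise.

The model also has clear limitations. Like that of \cite{Kramer2018}, it
has receiver noise, one polarization, and a gain that is flat over the
broadened spectrum. Our proof does not cover dispersion in the last three
spans, distributed amplification, or links with fewer than three spans. In
particular, we make no claim about standard dispersive fiber. The scheme
behind (\ref{eq:first-order}) needs a transmitter whose bandwidth grows as
$\gamma\to0$, whereas the upper bound applies to every transmitter.

Finally, two quantitative gaps remain. For identical spans we have located
the ratio in (\ref{eq:first-order}) only between $3/2$ and $2$. Also,
(\ref{eq:ceiling}) shows that a positive pre-log requires $L$ to grow at
least in proportion to $\log P$, while our scheme uses a power of $P$.

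\section{Conclusion}
\label{sec:conc}
We examined a dispersion-free fiber link with lumped amplifiers, keeping
the receive filter in the discrete-time model. With three or more spans and
a fixed sampling rate, the capacity has a finite limit as the launch power
grows. The limit was determined to first order for almost all weakly
nonlinear links. The logarithmic growth of the per-sample model is
recovered by a multi-sample receiver, but only if its sampling rate grows
with the power.

\section*{Appendix}
We prove (\ref{eq:last-span}) and (\ref{eq:spread}). The span index is
dropped, and we write $u=a+W$, $u'=a'+W'$ and $q=q(a,a')$.

Consider (\ref{eq:last-span}) first. The vector $\mathbf u=(u,u')^T$ is
Gaussian with mean $\mathbf a=(a,a')^T$ and covariance matrix $\Sigma$,
which has unit diagonal and off-diagonal entries $\rho$. Let
$\Lambda=\operatorname{diag}(1,-1)$. The expectation to be bounded is
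$\Gamma=\E[uu'^*\exp(j\gamma\mathbf u^H\Lambda\mathbf u)]$. For a matrix
$K$ with positive definite Hermitian part,
\begin{align}
\int_{\mathbb C^2}e^{-\mathbf u^HK\mathbf u+\mathbf y^H\mathbf u
+\mathbf u^H\mathbf z}\,d\mathbf u
=\frac{\pi^2}{\det K}\,e^{\mathbf y^HK^{-1}\mathbf z}.
\end{align}
We take $K=\Sigma^{-1}-j\gamma\Lambda$, differentiate with respect to
$y_1^*$ and $z_2$, and set $\mathbf y=\mathbf z=\Sigma^{-1}\mathbf a$. With
$G=(I-j\gamma\Sigma\Lambda)^{-1}$, so that $K^{-1}=G\Sigma$, this gives
\begin{align}
\Gamma&=\big[(G\Sigma)_{12}+(G\mathbf a)_1
(\mathbf a^H\Sigma^{-1}G\Sigma)_2\big]\nonumber\\
&\qquad\times\det G\,\exp(j\gamma\,\mathbf a^H\Lambda G\mathbf a).
\end{align}
The matrix $\Sigma\Lambda$ has trace zero and square $\eta^2I$. Hence
$G=(I+j\gamma\Sigma\Lambda)/\lambda$ and $\det G=1/\lambda$, where
$\lambda=1+\gamma^2\eta^2$. We arrive at
\begin{align}
\Gamma&=\left[\frac\rho{\lambda^2}+
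\frac{\big(a+j\gamma(a-\rho a')\big)\big(a'+j\gamma(a'-\rho a)\big)^*}
{\lambda^3}\right]\nonumber\\
&\qquad\times\exp\left(\frac{j\gamma(|a|^2-|a'|^2)-\gamma^2q}\lambda\right).
\end{align}
By (\ref{eq:q}) and (\ref{eq:q-radial}), each of $|a-\rho a'|$,
$|a'-\rho a|$ and $|a'|-|a|$ is at most $\sqrt q$. Also $\lambda\ge1$ and
$\gamma^2/\lambda\ge\gamma_0^2/2$. Thus
\begin{align}
|\Gamma|\le\big(1+2|a|^2+2(1+\gamma)^2q\big)\,e^{-\gamma_0^2q/2}.
\end{align}
Now (\ref{eq:last-span}) follows from $qe^{-\gamma_0^2q/4}\le2/\gamma_0^2$
and $\mu\ge1$.

Next, consider (\ref{eq:spread}). We have
\begin{align}
\Psi=\arg(u'/u)+\gamma(|u'|^2-|u|^2).
\end{align}
By (\ref{eq:q}), $\mathbf v=(\rho a'-a,\ \eta a')^T/\sqrt q$ is a unit
vector. Expanding the squares gives
\begin{align}
|u'|^2-|u|^2&=|a'|^2-|a|^2+2\sqrt q\,\Re[\mathbf v^H\bxi]\nonumber\\
&\quad+\eta\,\bxi^H
\begin{pmatrix}-\eta&\rho\\\rho&\eta\end{pmatrix}\bxi
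\label{eq:expand}
\end{align}
where the matrix is orthogonal. Write $\bxi=s\mathbf v+\bxi_\perp$ with
$s=\Re[\mathbf v^H\bxi]$. The variable $s$ has the density
$\phi(s)=e^{-s^2}/\sqrt\pi$ and is independent of $\bxi_\perp$. We fix
$\bxi_\perp$. The values of $s$ for which $\|\bxi\|\le r$ then form an
interval, on which
\begin{align}
|u|\ge\frac{|a|}2,\quad|u'|\ge\frac{|a'|}2,\quad
\eta\|\bxi\|\le\frac{\eta|a|}2\le\frac{\sqrt q}2.
\end{align}
On this interval the derivative of (\ref{eq:expand}) with respect to $s$
lies in $[\sqrt q,3\sqrt q]$. Furthermore,
\begin{align}
\left|\frac d{ds}\arg\frac{u'}u\right|
&\le\frac{|v_1(\rho u-u')+\eta v_2u|}{|u||u'|}\nonumber\\
&\stackrel{(a)}{\le}\frac{12\sqrt q}{|a||a'|}
\stackrel{(b)}{\le}\frac{\gamma\sqrt q}2
\end{align}
where $(a)$ holds because $|\rho u-u'|\le|\rho a-a'|+\eta\|\bxi\|$ and
$\eta|u|\le\eta|a|+\eta\|\bxi\|$ are both at most $\frac32\sqrt q$, and
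$(b)$ is (\ref{eq:conditions}).

A continuous branch of $\Psi$ therefore has a slope between $\sigma$ and
$7\sigma$, where $\sigma=\gamma\sqrt q/2$. For any $\theta$, the points
$s_k$ of the interval at which $\Psi=\theta$ modulo $\pi$ are at least
$\pi/(7\sigma)$ apart. The density $\phi$ is monotone on each half-line.
For all but the innermost point on each side, $\phi(s_k)$ is thus at most
the average of $\phi$ over the adjacent inner interval of length
$\pi/(7\sigma)$, and these intervals are disjoint. The density of $\Psi$
modulo $\pi$, restricted to $\|\bxi\|\le r$, is then at most
\begin{align}
\frac1\sigma\sum_k\phi(s_k)\le\frac1\sigma
\left(\frac2{\sqrt\pi}+\frac{7\sigma}\pi\right)
\le3\left(1+\frac1{\gamma\sqrt q}\right).
\end{align}
Integrating against $f$, averaging over $\bxi_\perp$ and using
$\gamma\ge\gamma_0$ yields (\ref{eq:spread}).

\end{document}
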